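\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ms}{\mathfrak m}

\title{Classical integrable defects as genuine B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equations of motion at an integrable defect are known to reproduce one half of a B\"acklund transformation. For type II defects in the Toda chain and the sine-Gordon model, under natural reality conditions, we prove that they imply the other half: every solution extends uniquely to a B\"acklund pair on all of space-time. In the Toda case we also solve the model. The infinite chain with any finite number of defects, or with a positive density of them, is mapped onto the chain without defects by a global canonical transformation, valid for all bounded data. We express the defect degrees of freedom through a Weyl function. For finitely many defects and decaying data we find the exact scattering data and soliton delays, and prove that the defects relax to rest. On the real forms of the defect that violate the sign condition we construct solutions that blow up.
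\end{abstract}

\tableofcontents

\section{Introduction}

Classical integrable defects have been studied for two decades, by both Lagrangian and algebraic methods \cite{BCZ}--\cite{AD}, and their resemblance to B\"acklund transformations has been a guiding observation throughout. Doikou \cite{Doikou} gave this observation a Hamiltonian form. A defect at a point of space yields the time part of a B\"acklund transformation, and a defect at an instant of time yields the space part. The two parts are not obtained together, whence the name {\it quasi} B\"acklund transformation. The equations were worked out in \cite{Doikou} for type II defects, which carry their own degrees of freedom, in the Toda chain and the sine-Gordon model. Their solution was left open, as were the space part for the Toda chain, extended defects and the scattering of solitons.

One direction of the correspondence is well understood. Type II defect conditions can be augmented to B\"acklund transformations \cite{CZ,AAGZ,BB}, and a B\"acklund pair can be cut at a point to give a solution with a defect. Finite-gap and soliton solutions have been built by such methods \cite{CP,Gruner}. For the converse, the closest result is due to Habibullin and Kundu \cite{HK}, who prolong rapidly decreasing sine-Gordon data across a type I defect by means of the B\"acklund transformation. We know of no solution of the initial value problem for either model of \cite{Doikou}.

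Our main result is that the Toda chain with type II defects of positive type is globally and canonically equivalent to the ordinary Toda chain (Theorem \ref{main}). The data need only be bounded, and the defects may be adjacent, distinct and infinite in number. It follows that both parts of the B\"acklund transformation hold at once, at every site and time, for a unique extension of any solution (Theorem \ref{bt}). The B\"acklund transformation that appears has no constants of integration, so the motion of the defect is given by a formula. For the sine-Gordon model we prove the corresponding extension property and global solvability (Theorem \ref{sg}) by adapting the idea of \cite{HK}.

Several tools are borrowed. Finite Toda-type lattices were related to one another through a common Weyl function by Faybusovich and Gekhtman \cite{FG} and by Gekhtman, Shapiro and Vainshtein \cite{GSV}. The Poisson bracket of Weyl functions appears in \cite{FG,Van}. Our elementary step is a form of the Nevanlinna--Pick algorithm \cite{DZ}, and amounts to a Geronimus transformation at two conjugate points, cf.\ \cite{BD}. What is new is that the defect performs exactly this step, and the resulting global equivalence of doubly infinite systems.

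The paper is arranged as follows. Section 2 introduces the chain, its Weyl functions and their Poisson structure. Section 3 contains the three theorems just described. In section 4 we solve the scattering problem and show that a sign condition on the defect is necessary. Section 5 collects some comments.

\section{The general setting}

\subsection{Auxiliary linear problem}

The type II defect matrix for the Toda chain and its brackets are \cite{Doikou}
\begin{equation}\label{type2}
\tilde L=\begin{pmatrix}\lambda-\Theta+\alpha&\beta\\ \gamma&\lambda-\Theta-\alpha\end{pmatrix},\qquad
\{\alpha,\beta\}=\beta,\quad\{\alpha,\gamma\}=-\gamma,\quad\{\beta,\gamma\}=2\alpha .
\end{equation}
We take $\Theta,\alpha,\beta,\gamma$ real. The Casimir is $C=\alpha^2+\beta\gamma$. We call the defect {\it positive} if it lies on a symplectic leaf $C=-\kappa^2$, $\beta>0$, with $\kappa>0$. This is assumed everywhere except in section \ref{other}. Such a leaf has global coordinates with $\{q,p\}=1$:
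\begin{equation}
\alpha=\Theta-p,\qquad \gamma=-e^{-q},\qquad \beta=e^{q}|p-z|^2,\qquad z=\Theta+i\kappa .
\end{equation}

An {\it array} of defects is a set $D\subset\mathbb Z$ together with parameters $z_n=\Theta_n+i\kappa_n$, $n\in D$. We require that the $z_n$ lie in a compact subset of the open upper half-plane and that, for some $\ell$, the set $D$ contains no run of more than $\ell$ consecutive integers. Both conditions are automatic if $D$ is finite. Put
\[
\epsilon_n=1,\quad\Delta_n(\lambda)=(\lambda-z_n)(\lambda-\bar z_n)\quad(n\in D),\qquad
\epsilon_n=0,\quad\Delta_n(\lambda)=1\quad(n\notin D).
\]
Ordinary sites and defects are then described by a single Lax pair,
\begin{equation}\label{lax}
L_n=\begin{pmatrix}\lambda-p_n&\beta_n\\-e^{-q_n}&\epsilon_n(\lambda+p_n-2\Theta_n)\end{pmatrix},\qquad
V_n=\begin{pmatrix}\lambda&X_n\\-Y_n&0\end{pmatrix},
\end{equation}
where
\begin{equation}\label{XY}
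\beta_n=e^{q_n}\Delta_n(p_n),\qquad X_n=\beta_n+\epsilon_nX_{n+1},\qquad Y_{n+1}=e^{-q_n}+\epsilon_nY_n .
\end{equation}
The recursions terminate at the nearest ordinary site, and $\det L_n=\Delta_n(\lambda)$. For one defect this is the Lax pair of \cite{Doikou}, including the deformed $V$-operators.\footnote{We follow that Lax pair. The printed equation for $\dot p_{n+1}$ and the $\gamma_n$ term of the Hamiltonian in \cite{Doikou} each differ by a sign from what it gives.}

The compatibility condition of $\Psi_{n+1}=L_n\Psi_n$ and $\dot\Psi_n=V_n\Psi_n$ is
\begin{equation}\label{zc}
\dot L_n=V_{n+1}L_n-L_nV_n=
\begin{pmatrix}\beta_nY_n-e^{-q_n}X_{n+1}&p_n\beta_n+\Delta_n'(p_n)X_{n+1}\\
p_ne^{-q_n}+\Delta_n'(p_n)Y_n&\epsilon_n(e^{-q_n}X_{n+1}-\beta_nY_n)\end{pmatrix}.
\end{equation}
It is equivalent to
\begin{equation}\label{eom}
\dot q_n=p_n+\Delta_n'(p_n)e^{q_n}Y_n,\qquad \dot p_n=e^{-q_n}X_{n+1}-\beta_nY_n ,
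\end{equation}
which are Hamilton's equations for the formal sum $H=\sum_n(\frac12p_n^2+\beta_nY_n)$.

Write $c_n=e^{q_{n+1}-q_n}$. For every array the phase space is
\[
\cX=\big\{\xi=(q_n,p_n)_{n\in\mathbb Z}:\ \|\xi\|:=\sup\nolimits_n(|p_n|+c_n)<\infty\big\}.
\]
By a solution we mean one for which $\|\xi(t)\|$ is locally bounded. In the variables $(q_0,p,c)\in\mathbb R\times\ell^\infty\times\ell^\infty$, equations \eqref{eom} define a polynomial vector field of finite range with bounded coefficients, which preserves $c_n>0$. Solutions therefore exist locally, are unique, and continue as long as $\|\xi\|$ stays bounded.

The case $D=\emptyset$ will be called the {\it pure} chain. There the norm of the Jacobi operator
\begin{equation}\label{J}
(Jf)_n=\sqrt{c_n}\,f_{n+1}+\sqrt{c_{n-1}}\,f_{n-1}+p_nf_n
\end{equation}
is conserved, so solutions are global and $\|\xi(t)\|$ is bounded \cite[Sect.~12.2]{Teschl}.

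\subsection{Weyl functions}

Matrices act on functions of $\lambda$ by $A\cdot w=(A_{11}w+A_{12})/(A_{21}w+A_{22})$. All measures below are positive, finite and compactly supported on $\mathbb R$. The {\it transform} of $\mu$ is $w(\lambda)=\int d\mu(x)/(x-\lambda)$, and $\ms(w)=-\lim_{\lambda\to\infty}\lambda w$ denotes the mass of $\mu$. Let $\cN_\rho$ be the set of transforms of measures with infinite support contained in $[-\rho,\rho]$, and let $\cN=\bigcup_\rho\cN_\rho$.

We first consider one site of either kind and drop its index.

\begin{lemma}\label{step}
For every $(q,p)$ we have $L^{-1}\cdot\cN\subset\cN$. Given $w\in\cN_\rho$ with measure $\mu$, there is exactly one pair $(q,p)$ for which $v=L\cdot w$ belongs to $\cN$, namely
\begin{equation}\label{qp}
e^q=\int\frac{d\mu(x)}{\Delta(x)},\qquad p\,e^q=\int\frac{x\,d\mu(x)}{\Delta(x)} .
\end{equation}
For this pair
\begin{equation}\label{bounds}
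v\in\cN_\rho,\qquad |p|\le\rho,\qquad \ms(v)\le\rho^2e^q,\qquad \ms(w)=\beta+\epsilon\,\ms(v).
\end{equation}
At a defect, \eqref{qp} is equivalent to $w(z)=e^q(p-\bar z)$, and $(w(z),1)^T$ spans $\ker L(z)$.
\end{lemma}

\begin{proof}
We use the classical first step of the Jacobi continued fraction \cite[Ch.~2]{Teschl}. The formula
\[
g=-\frac{e^q}{\lambda-p+e^{-q}v}
\]
gives a bijection between triples $(q,p,v)$, with $v$ the transform of a possibly zero measure $\mu'$, and transforms $g$ of nonzero measures $\nu$. The mass of $\nu$ is $e^q$, and $e^{-q}\nu$ has mean $p$ and variance $e^{-q}\ms(v)$. The support of $\mu'$ lies in the convex hull of that of $\nu$. It has one point fewer if the latter is finite, and is infinite otherwise.

The divided difference $(\Delta(x)-\Delta(\lambda))/(x-\lambda)$ is affine in $x$ and equals $L_{22}$ at $x=p$. Hence
\begin{equation}\label{key}
L^{-1}\cdot v=\frac{L_{22}v-\beta}{\lambda-p+e^{-q}v}=\Delta(\lambda)g+e^qL_{22}=\int\frac{\Delta(x)\,d\nu(x)}{x-\lambda}.
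\end{equation}
So $w=L^{-1}\cdot v$ if and only if $\mu=\Delta\nu$. Since $\Delta>0$ on $\mathbb R$, multiplication by $\Delta$ is a bijection on measures that preserves supports. This proves the first claim, \eqref{qp} and \eqref{bounds}. At a defect $w(z)=\int(x-\bar z)\,d\nu=e^q(p-\bar z)$, which determines $(q,p)$. The claim about the kernel follows by substitution in \eqref{lax}.
\end{proof}

\begin{lemma}\label{weyl}
For $\xi\in\cX$ there is a unique sequence of ``Weyl functions'' $w_n\in\cN$ with $w_{n+1}=L_n\cdot w_n$. Uniqueness holds already on any half-line $n\ge n_0$. Moreover:
\begin{enumerate}
\item[(a)] all $w_n$ lie in $\cN_\rho$, where $\rho$ depends only on the array and on a bound for $\|\xi\|$;
\item[(b)] $\ms(w_n)=X_n$, and each moment of the measure of $w_n$ is a polynomial in finitely many $p_j$, $e^{\pm q_j}$ with $j\ge n$;
\item[(c)] along a solution of \eqref{eom}, as series in $\lambda^{-1}$,
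\begin{equation}\label{ric}
\dot w_n=\lambda w_n+X_n+Y_nw_n^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w^N_{N+1}=0$ and $w^N_n=L_n^{-1}\cdot w^N_{n+1}$ for $n\le N$. By \eqref{key}, $w_n^N$ is the transform of a finitely supported measure of mass at most $X_n$. The functions $h_n=e^{-q_{n-1}}w_n^N$ obey
\[
h_n=c_{n-1}\,\frac{\epsilon_n(\lambda+p_n-2\Theta_n)h_{n+1}-\Delta_n(p_n)}{\lambda-p_n+h_{n+1}} .
\]
Thus there is $K\ge1$, depending only on the array and a bound for $\|\xi\|$, such that $|\lambda|\ge K$ and $|h_{n+1}|\le1$ imply $|h_n|\le K(\epsilon_n|h_{n+1}|+|\lambda|^{-1})$. Set $\rho=(\ell+1)K^{\ell+1}$. For $|\lambda|\ge\rho$, downward induction gives
\[
|h_n|\le(K+\dots+K^{j+1})/|\lambda|\le1,
\]
where $j\le\ell$ is the length of the run of defects starting at $n$. Hence all the measures are supported in $[-\rho,\rho]$. Along a diagonal subsequence $N\to\infty$ they converge weakly for every $n$, and the limiting transforms satisfy the recursion. Their supports are infinite, because a finite support would lose one point at each step. This proves existence and (a).

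For series $u,v=O(\lambda^{-1})$ we have
\begin{equation}\label{contr}
\begin{gathered}
L_n^{-1}\cdot u-L_n^{-1}\cdot v=\omega_n(u,v)\,(u-v),\\
\omega_n(u,v)=\frac{\Delta_n(\lambda)}{(\lambda-p_n+e^{-q_n}u)(\lambda-p_n+e^{-q_n}v)}=O(\lambda^{2\epsilon_n-2}).
\end{gathered}
\end{equation}
Any solution of the recursion in $\cN$ therefore satisfies $w_n-w_n^N=O(\lambda^{-2j-1})$, where $j$ now counts the ordinary sites in $[n,N]$. As $j\to\infty$ with $N$, we obtain uniqueness and the polynomial form of the moments. The masses obey the same recursion as the $X_n$, by \eqref{bounds}. This proves (b).

Let $E_n=O(1)$ be the difference of the two sides of \eqref{ric}. Differentiating $w_n=L_n^{-1}\cdot w_{n+1}$ and using \eqref{zc} gives $E_n=\omega_n(w_{n+1},w_{n+1})E_{n+1}$. By iteration $E_n$ vanishes to all orders.
\end{proof}

\subsection{Underlying Poisson structure}\label{poisson}

With $\{q_n,p_m\}=\delta_{nm}$, both kinds of matrix $L_n$ satisfy the quadratic algebra
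\[
\{L_{1n}(\lambda),L_{2n}(\lambda')\}=\Big[\frac{\mathrm P}{\lambda-\lambda'},\,L_{1n}(\lambda)L_{2n}(\lambda')\Big],
\]
where $\mathrm P$ is the permutation operator \cite{Doikou}. So does the product $T=L_N\cdots L_n$ \cite{FT}. Its first row $(A,B)$ thus satisfies $\{A(\lambda),A(\lambda')\}=\{B(\lambda),B(\lambda')\}=0$ and
\[
\{A(\lambda),B(\lambda')\}=\frac{A(\lambda)B(\lambda')-B(\lambda)A(\lambda')}{\lambda-\lambda'} .
\]
Now $w_n^N=-B/A$, and each coefficient of $w_n^N$ equals that of $w_n$ for large $N$. The Leibniz rule gives, order by order,
\begin{equation}\label{AH}
\{w_n(\lambda),w_n(\lambda')\}=\frac{(w_n(\lambda)-w_n(\lambda'))^2}{\lambda-\lambda'} .
\end{equation}
This is the bracket known for the open Toda chain \cite{FG,Van}. The important point is that the array does not enter it.

We shall also need the reflection $\iota$, which acts on arrays and states by
\begin{equation}\label{refl}
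\hat\Delta_{-n}=\Delta_n,\qquad \hat q_{-n}=-\log\beta_n,\qquad \hat p_{-n}=p_n .
\end{equation}
It is an involution, it reverses the sign of the brackets, and it preserves bounded subsets of $\cX$. Since $\hat L_{-n}=\sigma_3L_n^T\sigma_3$ and $\hat V_{1-n}=\sigma_3V_n^T\sigma_3$, with $\sigma_3=\mathrm{diag}(1,-1)$, it maps solutions to time-reversed solutions.

\section{Removing defects}

\subsection{The discrete case}

\subsubsection{Equivalence with the pure chain}

The idea is to compute the Weyl function of a half-chain with defects and then expand it as if there were none.

\begin{theorem}\label{main}
For every array of positive defects there is a bijection $\Phi:\cX\to\cX$ with the following properties.
\begin{enumerate}
\item[(i)] $\Phi$ and $\Phi^{-1}$ map sets bounded in $\|\cdot\|$ to bounded sets.
\item[(ii)] Each coordinate of $\Phi(\xi)$ is a smooth function of finitely many coordinates of $\xi$, and these functions have canonical brackets.
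\item[(iii)] $\xi(t)$ solves \eqref{eom} if and only if $\Phi(\xi(t))$ solves the pure Toda chain.
\end{enumerate}
In particular, every solution of \eqref{eom} exists for all real $t$, and $\sup_t\|\xi(t)\|<\infty$.
\end{theorem}

\begin{proof}
Fix $n_0$. We first construct a map $\Phi_{n_0}$ to the chain in which all sites $n\ge n_0$ have been made ordinary. Keep the coordinates with $n<n_0$. Define the others by applying Lemma \ref{step} repeatedly to $w_{n_0}$, with $\Delta=1$ at every step. A map in the opposite direction is defined in the same way, using $\Delta_n$ at site $n$.

For either map, Lemma \ref{weyl}(a), \eqref{qp} and \eqref{bounds} show that the new variables satisfy
\[
|p_n|\le\rho,\qquad e^{q_{n+1}}\le K_0\,\ms(w_{n+1})\le K_0\rho^2e^{q_n}\qquad(n\ge n_0-1),
\]
where $K_0=\sup_{n,x}1/\Delta_n(x)<\infty$. Both maps therefore take values in $\cX$ and satisfy (i). By uniqueness in Lemma \ref{weyl} they preserve $w_{n_0}$. By uniqueness in Lemma \ref{step} they are mutually inverse.

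Next we prove (ii) for $\Phi_{n_0}$. Each new coordinate with $n\ge n_0$ is a smooth function of finitely many moments $m_j$ of $w_{n_0}$, by the usual formulae for Jacobi parameters. For instance $e^{q_{n_0+j}}=\mathcal H_{j+1}/\mathcal H_j$, where $\mathcal H_j=\det(m_{a+b})_{0\le a,b<j}$. By Lemma \ref{weyl}(b) these functions depend on finitely many old coordinates and commute with the coordinates at $n<n_0$. Their mutual brackets are determined by \eqref{AH}. The same computation applies to the pure chain, where these functions are the canonical coordinates themselves. So the brackets are canonical.

Now let $\xi(t)$ be a solution. The map preserves $X_{n_0}=\ms(w_{n_0})$, and hence all $X_n,Y_n$ with $n\le n_0$. The equations at $n<n_0$ thus remain true, and so does \eqref{ric} at $n_0$. Suppose that \eqref{ric} holds in the new variables at some $n\ge n_0$. Substituting $-1/w_n=e^{-q_n}(\lambda-p_n)+e^{-2q_n}w_{n+1}$ and $X_n=e^{q_n}$ turns it into
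\[
\dot w_{n+1}-\lambda w_{n+1}-e^{-q_n}w_{n+1}^2-e^{q_n}\dot p_n-e^{2q_n}Y_n
=(\dot q_n-p_n)\big(e^{q_n}(\lambda-p_n)+2w_{n+1}\big).
\]
The order $\lambda$ gives $\dot q_n=p_n$. The order $\lambda^0$ gives $\dot p_n=e^{-q_n}X_{n+1}-e^{q_n}Y_n$. What remains is \eqref{ric} at $n+1$. By induction, $\Phi_{n_0}$ maps solutions to solutions.

The defects at $n<n_0$ are removed in the same way after a reflection:
\[
\Phi=\iota\circ\Phi_{1-n_0}\circ\iota\circ\Phi_{n_0}.
\]
This bijection satisfies (i) and (ii) and maps solutions to pure solutions. The latter are bounded for all time, so by (i) every local solution of \eqref{eom} is bounded, and hence global. The converse in (iii) follows from uniqueness for the pure chain.
\end{proof}

When $D$ is finite we always take $n_0\le\min D$. Then $\Phi=\Phi_{n_0}$, and $\Phi(\xi)$ agrees with $\xi$ to the left of the first defect.

\subsubsection{The B\"acklund transformation}

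We now fix the pure solution and vary the position of a defect with parameter $z$.

\begin{theorem}\label{bt}
Let $\xi^-\in\cX$ be a state of the pure chain, with Weyl functions $w_n^-$. There are a unique pure state $\xi^+=:\cB_z\xi^-\in\cX$ and unique positive defect matrices $M_n$ with parameter $z$ such that
\begin{equation}\label{space}
M_{n+1}L_n^-=L_{n+1}^+M_n\qquad(n\in\mathbb Z).
\end{equation}
The coordinates $(\tilde q_n,\tilde p_n)$ of $M_n$ are given by
\begin{equation}\label{dof}
e^{\tilde q_n}(\tilde p_n-\bar z)=w_n^-(z).
\end{equation}
If $\xi^-(t)$ solves the pure chain, then so does $\xi^+(t)$, and
\begin{equation}\label{time}
\dot M_n=V_{n+1}^+M_n-M_nV_n^-\qquad(n\in\mathbb Z,\ t\in\mathbb R).
\end{equation}
The solutions of the chain with one defect at $n_0$ are exactly the sequences
\begin{equation}\label{splice}
\dots,\ L^-_{n_0-2},\ L^-_{n_0-1},\ M_{n_0},\ L^+_{n_0+1},\ L^+_{n_0+2},\ \dots,
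\end{equation}
and each arises from exactly one pure solution $\xi^-(t)$.
\end{theorem}

Equations \eqref{space} and \eqref{time} are the two parts of the semi-discrete B\"acklund transformation. The index of $\xi^+$ is shifted only because the defect occupies a site.

\begin{proof}
Define $M_n$ by \eqref{dof} and put $w^+_{n+1}=M_n\cdot w_n^-$. By Lemma \ref{step}, $w^+_{n+1}\in\cN_\rho$. Consider
\[
G=M_{n+1}L_n^-M_n^{-1}=\frac{M_{n+1}L_n^-\operatorname{adj}M_n}{(\lambda-z)(\lambda-\bar z)} .
\]
The columns of $\operatorname{adj}M_n(z)$ lie in $\ker M_n(z)$, which is spanned by $(w_n^-(z),1)^T$. The matrix $L_n^-(z)$ maps this line to $\ker M_{n+1}(z)$. So $G$ has no pole at $z$, nor at $\bar z$ by reality. It is therefore a real polynomial matrix, with $G=\mathrm{diag}(\lambda,0)+O(1)$ and $\det G=1$. This forces
\[
G=\begin{pmatrix}\lambda-p&b\\-1/b&0\end{pmatrix}.
\]
From $G\cdot w^+_{n+1}=w^+_{n+2}$ we get $b=\ms(w^+_{n+1})>0$. Thus $G$ is an ordinary Toda matrix, which we call $L^+_{n+1}$. The state $\xi^+$ so defined is in $\cX$ by \eqref{bounds}, and its Weyl functions are the $w_n^+$.

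For uniqueness, take any solution of \eqref{space} of the stated kind, and let $w_n^+$ be the Weyl functions of $\xi^+$. The functions $M_n^{-1}\cdot w^+_{n+1}$ belong to $\cN$ and obey the recursion defined by $L_n^-$. They equal $w_n^-$ by Lemma \ref{weyl}, and Lemma \ref{step} then forces \eqref{dof}.

The terms of order $\lambda$ in \eqref{space} read
\begin{equation}\label{explicit}
p^+_{n+1}=p_n^-+\tilde p_{n+1}-\tilde p_n,\qquad
e^{q^+_{n+1}}=e^{q_n^-}-\tilde\beta_n,\qquad
e^{-q^+_{n+1}}=e^{-q_n^-}+e^{-\tilde q_{n+1}} .
\end{equation}
By construction, \eqref{splice} is the state $\Phi_{n_0}^{-1}(\xi^-)$ for the array $D=\{n_0\}$. Theorem \ref{main} therefore gives the last assertion, for every $n_0$. Choosing $n_0\le j-2$ shows that $\xi^+$ obeys the pure equations at site $j$. Finally, by \eqref{XY} and \eqref{explicit}, the matrices $V_{n_0}$ and $V_{n_0+1}$ of \eqref{splice} are $V^-_{n_0}$ and $V^+_{n_0+1}$. So \eqref{zc} at the defect is \eqref{time} at $n=n_0$, and $n_0$ is arbitrary.
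\end{proof}

The deformed $V$-operators next to a defect are thus the bulk operators of the extended fields. Also, \eqref{space} is, after relabelling, the jump condition of \cite{Doikou} for a defect at an instant of time. That condition therefore has exactly one positive solution for every bounded incoming state.

We record two further consequences. Transposing \eqref{space} and using uniqueness gives $\iota\xi^-=\cB_z\iota\xi^+$. Hence $\cB_z$ is a bijection of $\cX$, with
\begin{equation}\label{inv}
\cB_z^{-1}=\iota\,\cB_z\,\iota .
\end{equation}
Next, consider defects at $n_1<\dots<n_m$, possibly adjacent, with parameters $z_1,\dots,z_m$. Put
\begin{equation}\label{chain}
\xi^{(0)}=\Phi(\xi),\qquad \xi^{(j)}=\cB_{z_j}\xi^{(j-1)} .
\end{equation}
Induction on $n$ with Lemma \ref{step} shows that $w_n(\xi)=w_n(\xi^{(j)})$, where $j$ is the number of defects strictly to the left of $n$. So at an ordinary site $\xi$ coincides with the corresponding $\xi^{(j)}$, and the $j$-th defect is given by \eqref{dof} with $\xi^-=\xi^{(j-1)}$, $z=z_j$ and $n=n_j$.

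\subsection{The continuous case}

We use the sine-Gordon Lax pair and the type II matrix of \cite{Doikou}, written with $\mathcal V=e^\delta$:
\[
U=\frac12\begin{pmatrix}-W_t&\sinh(\lambda+W)\\ \sinh(\lambda-W)&W_t\end{pmatrix},\qquad
V=\frac12\begin{pmatrix}-W_x&\cosh(\lambda+W)\\ \cosh(\lambda-W)&W_x\end{pmatrix},
\]
\[
\tilde L=\begin{pmatrix}2\sinh(\lambda+\Theta+\delta)&\bar a\\ a&2\sinh(\lambda+\Theta-\delta)\end{pmatrix}.
\]
Here $W$ and $\delta$ are imaginary, $\Theta$ is real, and $\bar a$ is the complex conjugate of $a$. With $\partial_\pm=\partial_t\pm\partial_x$, the field equation is
\begin{equation}\label{SG}
\partial_+\partial_-W=\tfrac12\sinh2W .
\end{equation}
For $W=i(\phi+\pi)/2$ this is $\phi_{tt}-\phi_{xx}+\sin\phi=0$.

The time part is $\tilde L_t=V^+\tilde L-\tilde LV^-$, and the space part is $\tilde L_x=U^+\tilde L-\tilde LU^-$. In both, the terms in $e^{\pm2\lambda}$ give $e^{2\delta}=e^{W^+-W^-}$. After shifting $W^+$ by a multiple of $2\pi i$ we may write $W^\pm=\Sigma\pm\delta$. The remaining terms give the relations found in \cite{AD,Doikou}:
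\begin{align}
\partial_\pm\delta&=F_\pm:=\tfrac14e^{\mp\Theta}\big(ae^{\pm\Sigma}-\bar ae^{\mp\Sigma}\big),\label{s1}\\
a_t&=a\Sigma_x+\cosh(\Sigma+\Theta)\sinh2\delta,\label{s2}\\
a_x&=a\Sigma_t-\sinh(\Sigma+\Theta)\sinh2\delta.\label{s3}
\end{align}
The time part consists of \eqref{s1} and \eqref{s2}, and the space part of \eqref{s1} and \eqref{s3}. A {\it defect solution} on a time interval $I\ni0$ consists of $C^2$ solutions $W^\pm$ of \eqref{SG} on $\{\pm x\ge0\}\times I$ and a function $a\in C^1(I)$, satisfying the time part at $x=0$.

\begin{theorem}\label{sg}
Every defect solution extends uniquely to $C^2$ solutions $W^\pm$ of \eqref{SG} and a $C^1$ function $a$ on $\mathbb R\times I$ that satisfy both parts everywhere. Moreover, let $a(0)$ and initial data $(W^\pm,W^\pm_t)\in C^2\times C^1$ on $\pm x\ge0$ be given, compatible at $x=0$ in the sense specified below. Then there is a unique defect solution with these data, and it exists for all time. No decay is required.
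\end{theorem}

\begin{proof}
Suppose that one of the two fields, $W=W^\mp$, is given on a strip or half-strip containing the origin. Put $\Sigma=W\pm\delta$, and use \eqref{s1} to eliminate the derivatives of $\delta$ from \eqref{s2} and \eqref{s3}. We obtain a total differential system with $C^1$ coefficients for $(\delta,a)\in i\mathbb R\times\mathbb C$. The equations for $a$ can be written as
\[
\partial_\pm a=\pm a\,\partial_\pm\Sigma+e^{\mp(\Sigma+\Theta)}\sinh2\delta .
\]
Together with their conjugates they give
\begin{equation}\label{frob}
\partial_-F_+=\partial_+F_-=\tfrac12\cosh2\Sigma\,\sinh2\delta .
\end{equation}
Using $e^{-\Sigma-\Theta}F_--e^{\Sigma+\Theta}F_+=-\frac12a\sinh2\Sigma$ and then \eqref{frob}, we also find
\[
[\partial_-,\partial_+]\,a=2a\big(\partial_+\partial_-\Sigma-\tfrac12\sinh2\Sigma\cosh2\delta\big)
=2a\big(\partial_+\partial_-W-\tfrac12\sinh2W\big)=0 .
\]
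So the Frobenius conditions hold. The system conserves $\det\tilde L$, and hence $|a|^2+2\cosh2\delta$. As $\delta$ is imaginary, $a$ and $F_\pm$ are bounded. There is therefore a unique solution on the whole region with a prescribed value at the origin. By \eqref{s1} and \eqref{frob}, $W\pm2\delta$ is a $C^2$ solution of \eqref{SG}.

Apply this to $W^-$ on $x\le0$, starting from the defect variables at $t=0$. Along $x=0$ the solution and the given defect variables obey the same ordinary differential equations in $t$, so they coincide. By \eqref{s1}, $W^-+2\delta$ then has the same value and the same $x$-derivative as $W^+$ on $x=0$. The second derivatives agree as well, by differentiation in $t$ and by \eqref{SG}. This extends $W^+$ to $x\le0$. The same argument extends $W^-$ to $x\ge0$. Any extension must solve the two total differential systems, so it is unique.

For the initial value problem, integrate the $x$-component of the system along $t=0$, $x\ge0$, driven by the data of $W^+$. Prolong the data of $W^-$ to $x\geq0$ by
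\[
W^-=W^+-2\delta,\qquad W^-_t=W^+_t-F_+-F_- .
\]
We call the data {\it compatible} if the prolonged pair is of class $C^2\times C^1$ at $x=0$. This is a finite set of conditions at the corner, and it is necessary by the first part of the theorem.

The nonlinearity in \eqref{SG} is smooth and globally Lipschitz for imaginary $W$, so the prolonged data have a unique $C^2$ solution $W^-$ on the plane. Solve the total differential system for this field and set $W^+=W^-+2\delta$. On $t=0$, $x\ge0$, the pair $(\delta,a)$ used in the prolongation solves the same equations in $x$, so $W^+$ has the prescribed data. Restriction gives a global defect solution. It is unique, because the extension of any defect solution with these data has the same prolonged initial values.
\end{proof}

\section{Two applications}

\subsection{Scattering in the Toda chain}

Put $u_n=|p_n|+|c_n-1|$. For an integer $l\ge2$, let $\cS_l$ be the set of states with $\sum_n(1+|n|)^lu_n<\infty$. We recall the scattering theory of the pure chain from \cite{Teschl,KT}, where the variables $\sqrt{c_n}/2$ and $p_n/2$ are used.

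The pure flow preserves $\cS_l$. For $\lambda=s+s^{-1}$, $0<|s|\le1$, the equation $Jf=\lambda f$ has Jost solutions $f^{\rm r}_n\sim s^n$ at $+\infty$ and $f^{\rm l}_n\sim s^{-n}$ at $-\infty$. The transmission and reflection coefficients are defined on $|s|=1$ by
\begin{equation}\label{scat}
\mathsf T(s)f^{\rm l}(s)=f^{\rm r}(s^{-1})+\mathsf R(s)f^{\rm r}(s).
\end{equation}
The eigenvalues correspond to the poles $s_i\in(-1,1)$ of $\mathsf T$. If $f^{\rm l}(s_i)=b_if^{\rm r}(s_i)$, the norming constants are $\Gamma_i=\|f^{\rm r}(s_i)\|^{-2}=-b_is_i^{-1}\operatorname{res}_{s_i}\mathsf T$. The data $\mathsf R$, $s_i$, $\Gamma_i$ determine $J$. In time, $\mathsf R$ and $\Gamma_i$ are multiplied by $e^{t(s-1/s)}$ and $e^{t(s_i-1/s_i)}$.

For data in $\cS_6$ we use two results of Kr\"uger and Teschl \cite[Theorems 2.1, 2.2, Corollary 2.3]{KT} on the limit $|t|\to\infty$.
\begin{enumerate}
\item[(A)] $u_n(t)=O(|t|^{-1/2})$ uniformly for $|n|\le|t|/2$.
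\item[(B)] For $|n/t|\ge\mathrm{const}>1$ the solution splits into single solitons, one for each $s_i$. The $i$-th is a fixed function of $C_i\Gamma_i(t)s_i^{2n}$, where $C_i>0$ depends only on $\mathsf T$ and on the sign of $t$.
\end{enumerate}

\begin{theorem}\label{scatter}
Consider positive defects at $n_1<\dots<n_m$ with parameters $z_j=k_j+k_j^{-1}$, $|k_j|<1$, and define $\xi^{(j)}$ by \eqref{chain}.
\begin{enumerate}
\item[(i)] $\xi\in\cS_l$ if and only if $\xi^{(0)}\in\cS_l$, and then all $\xi^{(j)}$ are in $\cS_l$.
\item[(ii)] In that case all $\xi^{(j)}$ have the same $\mathsf T$ and the same eigenvalues, while
\[
\mathsf R^{(j)}=S_j\,\mathsf R^{(j-1)},\qquad \Gamma_i^{(j)}=S_j(s_i)\,\Gamma_i^{(j-1)},\qquad
S_j(s)=\frac{(s-k_j)(s-\bar k_j)}{s^2(1-k_js)(1-\bar k_js)} .
\]
\item[(iii)] For initial data in $\cS_6$, of any size, the defects relax as $t\to\pm\infty$:
\[
p_{n_j}=k_j+\bar k_j+O(|t|^{-1/2}),\qquad
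\frac{e^{q_{n_j}}}{X_{n_j}}=\frac{|k_j|^2}{1-|k_j|^2}+O(|t|^{-1/2}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Consider one step $\xi^+=\cB_z\xi^-$, with $z=k+k^{-1}$. Let $J_n$ be the restriction to $[n,\infty)$ of the operator \eqref{J} of $\xi^-$. Then $e^{-q_n^-}w_n^-(\lambda)$ is the first diagonal entry of $(J_n-\lambda)^{-1}$, since these entries obey the same recursion. For the free operator the first column of the resolvent at $z$ is $(-k^{j+1})_{j\ge0}$. The resolvent identity and $\|(J_n-z)^{-1}\|\le1/\kappa$ give
\[
\big|e^{-q_n^-}w_n^-(z)+k\big|\le\frac2\kappa\,\eta_n,\qquad \eta_n:=\sum_{j\ge0}|k|^ju^-_{n+j}.
\]
By \eqref{dof}, $\tilde q_n-q_n^-$ and $\tilde p_n$ are smooth functions of $e^{-q_n^-}w_n^-(z)$ in the upper half-plane. Also $-k=\frac{|k|^2}{1-|k|^2}(k+\bar k-\bar z)$. Hence, whenever $\eta_n$ is small,
\begin{equation}\label{est}
\tilde p_n=k+\bar k+O(\eta_n),\qquad e^{\tilde q_n-q_n^-}=\frac{|k|^2}{1-|k|^2}+O(\eta_n).
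\end{equation}
Since $u_n^-\le\eta_n$ and $\eta_{n+1}\le\eta_n/|k|$, equations \eqref{explicit} yield
\begin{equation}\label{est2}
e^{q^+_{n+1}-q_n^-}=|k|^2+O(\eta_n),\qquad \tilde\beta_ne^{-q_n^-}=1-|k|^2+O(\eta_n),\qquad u^+_{n+1}=O(\eta_n).
\end{equation}

If the bounded sequence $u^-$ is summable with weight $(1+|n|)^l$ at one end of the lattice, so is $\eta$, and hence so is $u^+$. The converse follows from \eqref{inv}. Thus decay at each end holds for all the $\xi^{(j)}$ or for none. As $\xi$ agrees with $\xi^{(0)}$ near $-\infty$ and with $\xi^{(m)}$ near $+\infty$, this proves (i).

For (ii), note that $\Psi_n=(e^{q_n/2}f_n,\,-e^{-q_{n-1}/2}f_{n-1})^T$ solves $\Psi_{n+1}=L_n\Psi_n$ exactly when $Jf=\lambda f$. By \eqref{space}, the rule $\Psi^+_{n+1}=M_n\Psi_n^-$ maps solutions for $\xi^-$ to solutions for $\xi^+$. Its first row is
\[
e^{(q^+_{n+1}-q^-_n)/2}f^+_{n+1}=(\lambda-\tilde p_n)f_n^--\tilde\beta_ne^{-(q_n^-+q_{n-1}^-)/2}f^-_{n-1}.
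\]
By \eqref{est} and \eqref{est2}, at either end it sends the behaviour $s^{\pm n}$ to $\chi(s^{\pm1})s^{\pm n}$, where
\[
\chi(s)=|k|^{-1}(1-k/s)(1-\bar k/s).
\]
This function has no zeros on the unit circle or on the real axis. So $f^{\rm r}$ and $f^{\rm l}$ are mapped to $\chi(s)$ and $\chi(1/s)$ times the new Jost solutions. Applying the map to \eqref{scat} and to $f^{\rm l}=b_if^{\rm r}$ shows that $\mathsf T$ is unchanged, and that $\mathsf R$ and $b_i$ are multiplied by $\chi(s)/\chi(1/s)$. This is (ii).

For (iii), apply (A) to $\xi^-=\xi^{(j-1)}$. As $u^-$ is bounded uniformly in $n$ and $t$, we get $\eta_{n_j}(t)=O(|t|^{-1/2})$. Now use \eqref{est} and $X_{n_j}=\ms(w^-_{n_j})=e^{q^-_{n_j}}$.
\end{proof}

Outside the defects, $\xi$ equals $\xi^{(0)}$ on the left and $\xi^{(m)}$ on the right, so (B) applies on both sides. Each eigenvalue gives one incoming and one outgoing soliton, and none is captured or emitted. By (ii), the position of the $i$-th soliton in $\xi^{(m)}$ differs from that in $\xi^{(0)}$ by
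\begin{equation}
m-\sum_{j=1}^m\frac{1}{\log|s_i|}\,\log\left|\frac{s_i-k_j}{1-k_js_i}\right| ,
\end{equation}
whatever radiation or other solitons are present. The term $m$ counts the defect sites. Every term of the sum is positive, so each defect causes a delay, measured in ordinary sites.

The motion of a single defect at $n$ is explicit whenever the Jost solution of $\xi^-$ is. Indeed $w_n^-(z)$ is the ratio of the components of $\Psi_n$ for $f=f^{\rm r}(k)$. For the soliton $e^{q_n^-}=(1+\mathcal E_{n+1})/(1+\mathcal E_n)$, with $\mathcal E_n=\mathrm{const}\cdot s^{2n}e^{t(s-1/s)}>0$, formula \eqref{dof} becomes
\begin{equation}
e^{\tilde q_n}(\tilde p_n-\bar z)=-k\,\frac{1+\theta\,\mathcal E_{n+1}}{1+\theta\,\mathcal E_n},\qquad\theta=\frac{1-k/s}{1-ks}.
\end{equation}

\subsection{The other real forms}\label{other}

Place a general real defect \eqref{type2} at $n=0$. The dynamics is the zero curvature condition with $X_0=\beta+e^{q_1}$ and $Y_1=e^{-q_{-1}}-\gamma$. For each real $C$, exactly one symplectic leaf contains points with $\beta<0$. These are the one-sheeted hyperboloids, the negative sheets and the negative half-cone. Theorem \ref{main} fails on all of them.

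\begin{proposition}
For all real $\Theta$ and $C$ there are bounded initial data with Casimir $C$ and $\beta<0$ whose solution ceases to exist in finite time.
\end{proposition}

\begin{proof}
The product $T=L_1\tilde L$ has the form
\[
T=\begin{pmatrix}\lambda^2+a_1\lambda+a_0&x_1\lambda+x_0\\-y_1\lambda-y_0&h\end{pmatrix},\qquad x_1=X_0,\quad y_1=e^{-q_1}=Y_2 ,
\]
and satisfies $\dot T=V_2T-TV_0$. This equation preserves the displayed form. Together with the equations at the sites $n\ne0,1$, it is a closed system for the coefficients of $T$ and the two half-chains, and it remains smooth at $y_1=0$. It conserves $\det T$ and contains the equation $\dot y_1=a_1y_1-y_0$.

Solve this system near $t=0$, with any bounded data on the half-chains and
\[
T|_{t=0}=\begin{pmatrix}(\lambda-\Theta)^2-C&0\\-1&1\end{pmatrix}.
\]
Then $y_1(0)=0$ and $\dot y_1(0)=-1$, so $y_1>0$ and $h>0$ at $t=-\tau$ for small $\tau>0$. At that time define $L_1$ by $e^{-q_1}=y_1$ and $p_1=y_0/y_1-a_1$. The matrix $L_1^{-1}T$ has first row $(\lambda+y_0/y_1,\,-h/y_1)$, a constant $(2,1)$ entry, and determinant $(\lambda-\Theta)^2-C$. It is therefore of the form \eqref{type2}, with Casimir $C$ and $\beta=-h/y_1<0$.

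Start the chain with the defect from this state at $t=-\tau$. If its solution existed up to $t=0$, uniqueness for the closed system would give $e^{-q_1(0)}=y_1(0)=0$, which is impossible.
\end{proof}

\section{Comments}

In both models the quasi B\"acklund transformation is the restriction of a unique genuine one. The two cases differ in the role of the defect variables. In the sine-Gordon model they are the constants of integration of the transformation, to be chosen freely in addition to the solution $W^-$. In the Toda chain positivity fixes them through \eqref{dof}, and each defect becomes one ordinary particle of the equivalent chain.

Two kinds of real Toda leaf are not covered above. One is the point $\alpha=\beta=\gamma=0$, where the defect is trivial. The other is the positive half-cone $\kappa=0$. There multiplication by $\Delta$ erases a point mass at $\Theta$, so Lemma \ref{step} fails and a separate analysis is needed. We have also not treated the time-like Poisson structure of the chain, or the long-time behaviour of the sine-Gordon defect. Theorem \ref{sg} reduces the latter to a question about solutions on the full line.

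\end{document}
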